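# Counting partial linear maps and matrix pencils with a prescribed part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora and Ram counted the partial linear maps over $\mathbb F_q$ in a similarity class. We count the maps in any class that extend any given partial map, which solves a problem posed by Ram in 2026. More generally, we count the matrix pencils in any equivalence class that have a prescribed rectangular submatrix, or that are block triangular with prescribed diagonal blocks. The answers are constant terms built from Hall–Littlewood polynomials.

## 1. Previous work and what is new

A *partial map* on $V=\mathbb F_q^n$ is a linear map $T:W\to V$ defined on a subspace $W$. Its similarity class $\mathcal C(\lambda,L)$ is determined by its partition $\lambda$ of defect dimensions and the elementary divisors $L$ of its operator part. The best previous results known to me are these.

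* Arora and Ram [AR] computed $|\mathcal C(\lambda,L)|$, extending Hall's formula for operators.
* Ram [R2], building on [R1], counted the *operators* in a conjugacy class that extend a given partial map, that is, the square matrices in the class with prescribed full columns. He asks for the number of restrictions in $\mathcal C(\mu,M)$ of a map in $\mathcal C(\lambda,L)$ [R2, Problem 2.7]. He solves the case $\lambda=\emptyset$ and notes that the problem appears to be open even when both operator parts are zero. He also asks about other patterns of prescribed entries [R2, Problem 1.3].
* The Hall numbers of the Kronecker quiver are polynomials in $q$ [H]. Explicit formulas and commutation rules are known for particular families of modules [Sz] and of sheaves on $\mathbb P^1$ [K, BK].

This paper proves the following.

* **Theorem 1** solves Ram's Problem 2.7 for all pairs of classes. The count of [AR] is the case where the given map has zero domain. The count of [R2] is the case $\lambda=\emptyset$.
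* **Theorem 2** counts block triangular pencils, with no restriction on the three classes involved. Equivalently, it gives every Hall number of the Kronecker quiver by one formula.
* **Theorem 3** counts the completions of any pencil to any class when both rows and columns are added.
* **Corollaries 4 and 5** count the matrices in a conjugacy class with any prescribed submatrix, and the rectangular matrix polynomials with given Smith form.

The method is to study random extensions of sheaves on $\mathbb P^1$. Lemmas 6 and 7 are forms of the description of the Hall algebra of $\mathbb P^1$ by Kapranov [K] and Baumann–Kassel [BK]. They are proved here because the exact constants matter.

## 2. Results

### Hall–Littlewood polynomials with parameter $q$

Write $[j]!$ and ${i\brack j}$ for $q$-factorials and $q$-binomials. For $\gamma\in\mathbb Z^r$ put $\ell(\gamma)=r$ (zeros count), $|\gamma|=\sum\gamma_i$ and $n(\gamma)=\sum(i-1)\gamma_i$. Put $v_\gamma=\prod_{j\in\mathbb Z}[m_j(\gamma)]!$, where $m_j(\gamma)$ is the multiplicity of $j$. Call $\gamma$ *dominant* if it is weakly decreasing.

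For $x=(x_1,\dots,x_r)$ put $\bar x=(x_1^{-1},\dots,x_r^{-1})$, $e(x)=x_1\cdots x_r$, and
$$Sf=\frac1{[r]!}\sum_{\sigma\in \mathfrak S_r}\sigma\Big(f\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j}\Big),\qquad R_\gamma=S(x^\gamma).$$
For dominant $\gamma$, the Hall–Littlewood Laurent polynomial with parameter $q$ is $P_\gamma=[r]!R_\gamma/v_\gamma$. Set
$$\Delta(x)=\prod_{i<j}\frac{1-x_i/x_j}{1-qx_i/x_j},\qquad \Omega(y;x)=\prod_{i,j}\frac{1-y_ix_j}{1-qy_ix_j},$$
with denominators expanded as geometric series. Let $\kappa,\delta$ be dominant, and let $y$ consist of $\ell(\kappa)-\ell(\delta)$ variables. Define
$$[\![\kappa/\delta]\!]_y\,f=\mathrm{CT}_{y,x}\big(f(y)\,x^\delta\,P_\kappa(\bar y,\bar x)\,\Delta(y,x)\big),$$
where $x$ consists of $\ell(\delta)$ new variables and CT is the constant term. Only the component of $f$ of degree $|\kappa|-|\delta|$ contributes. We omit $\delta$ when it is empty.

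### Elementary divisors

We identify a list of elementary divisors with a torsion sheaf $M$ on $\mathbb P^1_{\mathbb F_q}$. It is given by a partition $M_p$ for each closed point $p$, of degree $d_p$. Using the Hall–Littlewood notation of [M, III], put
$$|M|=\sum_pd_p|M_p|,\qquad \nu(M)=|M|+\sum_pd_p\,n(M_p),\qquad \mathsf b_M=\prod_pb_{M_p}(q^{-d_p}),$$
$$\mathcal Q_{M/N}(y)=\prod_pQ_{M_p/N_p}(y_1^{d_p},y_2^{d_p},\dots;q^{-d_p}),\qquad \mathcal P_{M/N}=\frac{\mathsf b_N}{\mathsf b_M}\mathcal Q_{M/N},$$
$$\mathcal T_{M,M'}(y;z)=\sum_N\mathcal P_{M/N}(y)\,\mathcal Q_{M'/N}(z).$$

### Partial maps

Let $\lambda^\top$ be the conjugate partition, which has length $\lambda_1$. Put $\theta(\lambda,L)=\sum_{j\ge2}\binom{\lambda_j}2-\nu(L)$.

**Theorem 1.** Let $\mathcal C(\lambda,L)$ and $\mathcal C(\mu,M)$ be classes of partial maps on $V$, with domain dimensions $k=n-\lambda_1\ge k'=n-\mu_1$. Put $b=k-k'$.

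(a) The number of maps in $\mathcal C(\lambda,L)$ that extend a given map in $\mathcal C(\mu,M)$ is
$$q^{\binom{k+1}2-\binom{k'+1}2+\theta(\lambda,L)-\theta(\mu,M)}\frac{v_{\mu^\top}}{v_{\lambda^\top}[b]!}\;[\![\mu^\top/\lambda^\top]\!]_y\,\mathcal P_{L/M}(y).$$

(b) The number of restrictions in $\mathcal C(\mu,M)$ of a given map in $\mathcal C(\lambda,L)$ is
$$\frac{q^{\theta(\mu,M)-\theta(\lambda,L)}}{(q-1)(q^2-1)\cdots(q^b-1)}\;[\![\mu^\top/\lambda^\top]\!]_y\,\mathcal Q_{L/M}(y).$$

Section 7 also expresses (b) as a sum of explicit nonnegative products.

### Pencils

An $n\times m$ *pencil* is a matrix $A$ of linear forms in $X,Y$, that is, a map $\mathcal O(-1)^m\to\mathcal O^n$ on $\mathbb P^1$. Pencils are *equivalent* if they lie in one orbit of $GL_n(\mathbb F_q)\times GL_m(\mathbb F_q)$. Write $\mathcal O(\gamma)=\bigoplus\mathcal O(\gamma_i)$ and $E^*=\mathcal Hom(E,\mathcal O(-1))$.

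By Kronecker's theorem [G, XII], the class of $A$ is determined by the triple $(\alpha,M,\beta)$ with
$$\operatorname{coker}A\cong\mathcal O(\alpha)\oplus M,\qquad \ker A\cong\mathcal O(\beta)^*.$$
Here $\alpha,\beta$ are dominant and nonnegative: they are the row and column minimal indices. The rank is $\rho=|\alpha|+|M|+|\beta|$, and $n=\rho+\ell(\alpha)$, $m=\rho+\ell(\beta)$. Every triple occurs, and transposition exchanges $\alpha$ and $\beta$. Put
$$w(A)=\rho^2+n(\alpha)+n(\beta)-\nu(M).$$
The data of pencils $A',A''$ carry the corresponding primes.

**Theorem 2.** Let $A$ have size $(n'+n'')\times(m'+m'')$. Put $s=\rho-\rho'-\rho''$, $r=\ell(\alpha')-s$ and $u=\ell(\beta'')-s$. The number of pencils $C$ such that $\begin{pmatrix}A'&C\\0&A''\end{pmatrix}$ is equivalent to $A$ is zero unless $r,s,u\ge0$. In that case it equals
$$q^{w(A)-w(A')-w(A'')+u\rho'+r\rho''}\,\frac{(q-1)^sv_{\alpha'}v_{\beta''}}{[r]![s]![u]!}\;[\![\alpha/\alpha'']\!]_x[\![\beta/\beta']\!]_z[\![1^s]\!]_y\,\mathcal F.$$
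Here $x,y,z$ consist of $r,s,u$ variables, and
$$\mathcal F=P_{\alpha'}(\bar y,x)\,P_{\beta''}(\bar y,z)\,\Omega(y;x)\,\Omega(y;z)\,\mathcal U,$$
$$\mathcal U=\prod_p\big\langle Q_{M'_p}(Z,z^{d_p})\,Q_{M''_p}(Z,x^{d_p}),\ P_{M_p}(Z,y^{d_p})\big\rangle .$$
In the factor at $p$ the parameter is $q^{-d_p}$. The scalar product is taken in the infinite alphabet $Z$ and makes $P$ and $Q$ dual bases.

**Theorem 3.** Let $A$ have $a$ more rows and $b$ more columns than $A'$. The number $\mathrm{Comp}(A';A)$ of pencils equivalent to $A$ that have $A'$ as a submatrix in a fixed position is
$$q^{w(A)-w(A')}(q-1)^{\rho-\rho'}\sum_{s+\tilde s=\rho-\rho'}q^{(b-s)\rho'+(a-\tilde s)(\rho'+s)}{b\brack s}{a\brack\tilde s}\,\Sigma_s,$$
where $0\le s\le b$, $0\le\tilde s\le a$, and
$$\Sigma_s=\sum_{\gamma,\delta}\frac{v_{\alpha'}v_\delta}{v_\gamma v_\beta}\,[\![\alpha'/\gamma]\!]_y[\![\delta/\beta']\!]_z[\![\delta/\beta]\!]_{\tilde y}[\![\alpha/\gamma]\!]_{\tilde z}\,\mathcal K,$$
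$$\mathcal K=\frac{\Omega(y;z)\,\Omega(\tilde y;\tilde z)}{e(y)\,e(\tilde y)}\;\mathcal T_{M,M'}(y,\tilde y;z,\tilde z)\prod_{i,j}\frac{1-q^{-1}y_i\tilde z_j}{1-qy_i\tilde z_j}.$$
The sum runs over nonnegative dominant $\gamma,\delta$ of lengths $\ell(\alpha')-s$ and $\ell(\beta')+b-s$, with $|\gamma|+|\delta|\le\rho'+s$.

**Corollary 4.** Let $I,J\subseteq\{1,\dots,n\}$, $k=|I\cap J|$ and $b=n-|J|$. Let $T_0$ be an $I\times J$ matrix, and put $A'=X\,\mathrm{Id}[I,J]-YT_0$. The number of $n\times n$ matrices $T$ with elementary divisors $L$ and $T[I,J]=T_0$ is
$$\mathrm{Comp}\big(A';(\emptyset,L,\emptyset)\big)\Big/\Big(q^{kb}\prod_{i=0}^{|I|-k-1}(q^b-q^i)\prod_{i=|I|}^{n-1}(q^n-q^i)\Big).$$
If $I=J$ and $T_0$ has elementary divisors $M$, this equals
$$q^{kb+\binom{b+1}2+\nu(M)-\nu(L)}\;\mathrm{CT}\big(e(z)\,\mathcal T_{L,M}(\bar z;z)\,\Delta(z)\big),\qquad z=(z_1,\dots,z_b).$$

The last formula counts the matrices whose existence is decided by the Sá–Thompson interlacing theorem.

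**Corollary 5.** Let $k\le n$ and $d\ge1$. Consider the $n\times k$ matrix polynomials of degree $d$ with a fixed leading coefficient of rank $k$. The number whose Smith form has elementary divisors $M$ is
$$q^{d\binom{k+1}2-\nu(M)}\;[\![d^k]\!]_y\Big(\mathcal P_{M/0}(y)\prod_{i=1}^k\frac{1-y_i}{1-q^{n-k}y_i}\Big).$$

This is the number $\mu_q(n,k,d;\mathcal I)$ whose determination is stated as an open problem in [AgR]. For square monic polynomials see [R2].

## 3. Hall–Littlewood identities

The operator $S$ is linear over symmetric Laurent polynomials, and $S1=1$. The $R_\kappa$ with $\kappa$ dominant form a basis of the symmetric Laurent polynomials [M, III.1–2]. Write $[R_\kappa]$ for a coefficient in this basis. We claim that
$$[R_\kappa]\,Sf=\mathrm{CT}\big(f\,P_\kappa(\bar x)\,\Delta(x)\big).\tag{1}$$
Both sides are rational in $q$, so we may take $0<q<1$ and integrate over the unit torus. Averaging over $\mathfrak S_r$ turns the right side into $\frac{[r]!}{r!}\int Sf\cdot P_\kappa(\bar x)|\Delta|^2$. The orthogonality relation $\frac1{r!}\int P_\gamma(x)P_\kappa(\bar x)|\Delta|^2=\delta_{\gamma\kappa}/v_\kappa$ [M2, §10] now gives (1).

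For dominant $\gamma,\delta,\kappa$ put $c^\kappa_{\gamma\delta}=[R_\kappa]R_{(\gamma,\delta)}$, where $(\gamma,\delta)$ is the concatenation. Summing first over permutations of $y$ shows that $S(R_\gamma(y)x^\delta)=R_{(\gamma,\delta)}$. Hence, for symmetric $g$,
$$[\![\kappa/\delta]\!]_y\,g=\sum_\gamma c^\kappa_{\gamma\delta}\,[R_\gamma]g.\tag{2}$$
We also have
$$\sum_{\gamma,\delta}c^\kappa_{\gamma\delta}\,P_\gamma(\bar y)P_\delta(x)=P_\kappa(\bar y,x)\,\Omega(y;x).\tag{3}$$
Indeed, the right side has an expansion of this form, finite in each degree. To find a coefficient, replace $x$ by $\bar x$, multiply by $y^\gamma x^\delta\Delta(y)\Delta(x)$ and take the constant term. Since $\Delta(y)\Delta(x)\Omega(y;\bar x)=\Delta(y,x)$, formula (1) gives $c^\kappa_{\gamma\delta}$.

Finally, we use the skew Cauchy identity with parameter $t$ [M, VI.7, Ex. 6]:
$$\sum_\lambda P_{\lambda/\mu}(y)Q_{\lambda/\kappa}(z)=\Pi_t(y,z)\sum_\lambda P_{\kappa/\lambda}(y)Q_{\mu/\lambda}(z),\qquad \Pi_t(y,z)=\prod_{i,j}\frac{1-ty_iz_j}{1-y_iz_j}.\tag{4}$$
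In particular $\sum_\lambda P_{\lambda/\mu}(y)Q_\lambda(Z)=\Pi_t(y,Z)Q_\mu(Z)$. So multiplication by $\Pi_t(y,Z)$ is adjoint to $g(Z)\mapsto g(Z,y)$. Putting $\varepsilon^M_{NN''}=\prod_p\langle Q_{N_p}Q_{N''_p},P_{M_p}\rangle$, we obtain
$$\mathcal U=\sum_{N',N'',N}\mathcal Q_{M'/N'}(z)\,\mathcal Q_{M''/N''}(x)\,\mathcal P_{N/N'}(y)\,\varepsilon^M_{NN''}.\tag{5}$$

## 4. Random extensions on the projective line

For coherent sheaves $E,F$, let $E\circ F$ be the distribution of the middle term of a uniformly random extension $0\to E\to G\to F\to0$. Regard it as a linear combination of isomorphism classes, with coefficients $[G](E\circ F)$. Let $\operatorname{aut}$ denote the order of the automorphism group, and let $\chi=\dim\mathrm{Hom}-\dim\mathrm{Ext}^1$. Riedtmann's formula [Ri] says that
$$\#\{E_1\subseteq G:E_1\cong E,\ G/E_1\cong F\}=q^{-\chi(F,E)}\frac{\operatorname{aut}G}{\operatorname{aut}E\,\operatorname{aut}F}\,[G](E\circ F).\tag{6}$$
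Thus $\circ$ is a rescaled Hall product twisted by a bilinear form, and so it is associative.

Vanishing of $\mathrm{Ext}^1$ gives $M\circ\mathcal O(\gamma)=M\oplus\mathcal O(\gamma)$ for torsion $M$. It also gives $\mathcal O(\gamma_1)\circ\cdots\circ\mathcal O(\gamma_r)=\mathcal O(\gamma)$ for dominant $\gamma$. Counting block triangular matrices, and using [M, II (1.6)], we have
$$\operatorname{aut}\mathcal O(\gamma)=q^{(r-1)|\gamma|-2n(\gamma)+\binom r2}(q-1)^rv_\gamma,\qquad \operatorname{aut}M=q^{2\nu(M)-|M|}\mathsf b_M.\tag{7}$$
If $P_\mu P_\kappa=\sum f^\lambda_{\mu\kappa}(t)P_\lambda$, the classical Hall number for a residue field of size $1/t$ is $t^{n(\mu)+n(\kappa)-n(\lambda)}f^\lambda_{\mu\kappa}(t)$ [M, III.3]. With (6) and (7) this gives, for torsion sheaves,
$$[M](N\circ N'')=q^{\nu(N)+\nu(N'')-\nu(M)}\varepsilon^M_{NN''}.\tag{8}$$

Next, $h$ uniformly random binary forms of positive degrees have no common zero with probability
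$$(1-q^{-h})(1-q^{1-h}).\tag{9}$$
This follows by Möbius inversion over effective divisors. The Möbius function has generating series $(1-t)(1-qt)$. The probability that a divisor of degree $j$ divides all the forms depends only on $j$, and equals $q^{-hj}$ for $j\le2$.

**Lemma 6.** For any $\gamma\in\mathbb Z^r$ and dominant $\kappa\in\mathbb Z^r$,
$$[\mathcal O(\kappa)]\big(\mathcal O(\gamma_1)\circ\cdots\circ\mathcal O(\gamma_r)\big)=q^{n(\kappa)-n(\gamma)}[R_\kappa]R_\gamma.$$
Consequently, for dominant $\gamma,\delta,\kappa$, the number of subbundles of $\mathcal O(\kappa)$ isomorphic to $\mathcal O(\gamma)$ with quotient $\mathcal O(\delta)$ is
$$q^{n(\gamma)+n(\delta)-n(\kappa)+\ell(\gamma)|\delta|}\frac{v_\kappa}{v_\gamma v_\delta}\,c^\kappa_{\gamma\delta}.\tag{10}$$

*Proof.* The operator $S$ kills $(x_{a+1}-qx_a)g$ whenever $g$ is symmetric in $x_a,x_{a+1}$. So in any two adjacent positions
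$$R_{i,j}=qR_{j,i}+qR_{i+1,j-1}-R_{j-1,i+1}.$$
For $D=j-i>0$, induction on $D$ gives
$$R_{i,j}=qR_{j,i}+\sum_{1\le l\le D/2}\epsilon_l\,q^{l-1}R_{j-l,i+l},\tag{11}$$
where $\epsilon_l=q^2-1$ if $2l<D$, and $\epsilon_l=q-1$ if $2l=D$.

An extension with subsheaf $\mathcal O(i)$ and quotient $\mathcal O(j)$ splits with probability $q^{1-D}$. Otherwise its middle term is $\mathcal O(j-l,i+l)$ with $1\le l\le D/2$. By (9), this bundle has $q^{D-1}(q^2-1)$ subbundles isomorphic to $\mathcal O(i)$. So (6) and (7) give
$$\mathcal O(i)\circ\mathcal O(j)=q^{1-D}\mathcal O(j,i)+\sum_{1\le l\le D/2}\epsilon_l\,q^{2l-1-D}\mathcal O(j-l,i+l).$$
By (11), the elements $q^{-n(\gamma)}R_\gamma$ satisfy the same relations. Each application lowers $n(\gamma)$ and keeps the entries in a fixed interval. So both sides of the first claim reduce to the dominant case, where it is clear.

Formula (10) follows from (6) and (7), using $n((\gamma,\delta))=n(\gamma)+n(\delta)+\ell(\gamma)|\delta|$ and
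$$\chi(\mathcal O(\delta),\mathcal O(\gamma))=\ell(\delta)|\gamma|-\ell(\gamma)|\delta|+\ell(\gamma)\ell(\delta).\qquad∎$$

**Lemma 7.** Let $\gamma,\delta,\eta$ be dominant of length $r$, let $M,N$ be torsion sheaves, and put
$$h=q^{\nu(M)-\nu(N)+n(\delta)-n(\gamma)}[R_\delta](\mathcal Q_{M/N}R_\gamma).$$

(a) Exactly $h$ maps $\mathcal O(\gamma)^*\to M$ have kernel $\mathcal O(\delta)^*$ and cokernel $N$, up to isomorphism.

(b) $[\mathcal O(\delta)\oplus N](\mathcal O(\gamma)\circ M)=q^{-r|M|}h$.

(c) The number of injections $\mathcal O(\eta)^*\to\mathcal O(\delta)\oplus N$ with cokernel isomorphic to $M$ is
$$q^{r|M|-\nu(M)+\nu(N)-n(\delta)-n(\eta)}(q-1)^r\frac{v_\delta v_\eta}{[r]!}\,[\![1^r]\!]_y\big(\mathcal P_{M/N}(y)P_\delta(\bar y)P_\eta(\bar y)\big).$$

*Proof.* Dualizing an extension $0\to\mathcal O(\gamma)\to G\to M\to0$ gives
$$0\to G^*\to\mathcal O(\gamma)^*\to\mathcal Ext^1(M,\mathcal O(-1))\to\mathcal Ext^1(G,\mathcal O(-1))\to0.$$
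The last two terms are isomorphic to $M$ and to the torsion of $G$. The connecting map identifies $\mathrm{Ext}^1(M,\mathcal O(\gamma))$ with $\mathrm{Hom}(\mathcal O(\gamma)^*,M)$, which has size $q^{r|M|}$. So (a) and (b) are equivalent.

For $r=1$, statement (a) says that $q^{\nu(M)-\nu(N)}\mathcal Q_{M/N}(1)$ elements of $M$ generate a submodule with quotient $N$. This can be checked at each point. Let the residue field have size $1/t$, let the types be $\lambda,\mu$, and let $j=|\lambda|-|\mu|$. The case $j=0$ is trivial. For $j>0$ there are $t^{n(\mu)-n(\lambda)}f^\lambda_{\mu,(j)}(t)$ suitable cyclic submodules, each with $t^{-j}(1-t)$ generators. Since $(1-t)f^\lambda_{\mu,(j)}(t)=Q_{\lambda/\mu}(1;t)$, the claim follows.

For general $r$, use the case $r=1$ of (b) to move the torsion factor in $\mathcal O(\gamma_1)\circ\cdots\circ\mathcal O(\gamma_r)\circ M$ to the left. We obtain a sum over chains $N=M_0,\dots,M_r=M$. With $d_i=|M_i|-|M_{i-1}|$, a chain contributes
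$$q^{\nu(M)-\nu(N)-\sum_{i=1}^r|M_i|}\prod_i\mathcal Q_{M_i/M_{i-1}}(1)\cdot N\circ\mathcal O(\gamma_1+d_1)\circ\cdots\circ\mathcal O(\gamma_r+d_r).$$
Now $\sum_{i=1}^r|M_i|=r|M|-n(d)$, and Lemma 6 supplies the factor $q^{n(\delta)-n(\gamma)-n(d)}[R_\delta]S(x^{\gamma+d})$. The terms $n(d)$ cancel. The branching rule $\sum x^d\prod_i\mathcal Q_{M_i/M_{i-1}}(1)=\mathcal Q_{M/N}(x)$ then proves (b).

For (c), take $\gamma=(-1-\eta_r,\dots,-1-\eta_1)$, so that $\mathcal O(\gamma)=\mathcal O(\eta)^*$. By (6) and (b), the required number is
$$h\,q^{r|N|}\operatorname{aut}\mathcal O(\delta)\,\operatorname{aut}N/\operatorname{aut}M.$$
Substitute (7), together with
$$R_\gamma(y)=\frac{v_\eta P_\eta(\bar y)}{[r]!\,e(y)},\qquad n(\gamma)=n(\eta)-(r-1)|\eta|-\binom r2.$$
Both sides of (c) vanish unless $|M|-|N|=|\delta|+|\eta|+r$. Using this relation and (1) gives (c). ∎

## 5. Proof of Theorem 2

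Let $K',I',F'$ be the kernel, image and cokernel of $A'$, and similarly for $A''$. Let $K,F$ be the kernel and cokernel of the block pencil. The block $C$ induces a map $\varphi:K''\to F'$.

**Lemma 8.** If $C$ is uniformly random, then $\varphi$ is uniform in $\mathrm{Hom}(K'',F')$. Given $\varphi$, the sheaves $K$ and $F$ are independent, with distributions $K'\circ\ker\varphi$ and $\operatorname{coker}\varphi\circ F''$.

*Proof.* On a curve, $\mathrm{Ext}^1$ is right exact in each variable. Hence $\mathrm{Ext}^1(\mathcal O(-1),I')=0$. Likewise $\mathrm{Ext}^1(I'',F')=0$, since it is a quotient of $\mathrm{Ext}^1(\mathcal O^{n''},\mathcal O^{n'})$. So every $\varphi$ extends to $\mathcal O(-1)^{m''}$ and then lifts to $\mathcal O^{n'}$. The linear map $C\mapsto\varphi$ is therefore onto.

Fix $\varphi$. The sheaf $K$ is the pullback of $0\to K'\to\mathcal O(-1)^{m'}\to I'\to0$ along $-C:\ker\varphi\to I'$. The sheaf $F$ is the pushout of $0\to I''\to\mathcal O^{n''}\to F''\to0$ along the map $I''\to\operatorname{coker}\varphi$ induced by $-C$. The pair of extension classes is thus an affine function of $C$. It suffices to show that this function is onto.

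Adding $g\in\mathrm{Hom}(\mathcal O(-1)^{m''},I')$ to $C$ preserves $\varphi$ and the second class. It translates the first class by the image of $-g$ under
$$\mathrm{Hom}(\mathcal O(-1)^{m''},I')\twoheadrightarrow\mathrm{Ext}^1(\mathcal O(-1)^{m''},K')\twoheadrightarrow\mathrm{Ext}^1(\ker\varphi,K').$$
Adding $gA''$, with $g\in\mathrm{Hom}(I'',\mathcal O^{n'})$, preserves $\varphi$ and the first class. It translates the second class by the image of $-g$ under
$$\mathrm{Hom}(I'',\mathcal O^{n'})\twoheadrightarrow\mathrm{Ext}^1(F'',\mathcal O^{n'})\twoheadrightarrow\mathrm{Ext}^1(F'',\operatorname{coker}\varphi).$$
In each line the first arrow is onto because $H^1(\mathcal O)=0$, and the second by right exactness. ∎

**Decomposing $\varphi$.** To a map $\varphi:\mathcal O(\beta'')^*\to\mathcal O(\alpha')\oplus M'$ attach four objects:

* the kernel $K_0$ of its first component;
* the saturation $G\subseteq\mathcal O(\alpha')$ of the image of that component;
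* the restriction $f:K_0\to M'$, with cokernel $N'$;
* the induced injection $\psi:K''/K_0\to G\oplus N'$, with torsion cokernel $N$.

Then $\ker\varphi=\ker f$ and $\operatorname{coker}\varphi\cong N\oplus\mathcal O(\alpha')/G$. Comparing ranks, the block pencil can be equivalent to $A$ only if $G$ has rank $s$. In that case $K_0$ has rank $u$ and $\mathcal O(\alpha')/G$ has rank $r$, so $r,s,u\ge0$.

Each quadruple $(K_0,G,f,\psi)$ arises from exactly $q^{s(|M'|-|N'|)}$ maps $\varphi$. Indeed, $\psi$ determines the first component. The extensions of $f$ to $K''$ form a torsor under $\mathrm{Hom}(K''/K_0,M')$, and this group maps onto $\mathrm{Hom}(K''/K_0,N')$.

**The factors.** Write
$$G\cong\mathcal O(\gamma),\quad \mathcal O(\alpha')/G\cong\mathcal O(\xi),\quad K''/K_0\cong\mathcal O(\eta)^*,\quad K_0\cong\mathcal O(\zeta)^*,\quad\ker f\cong\mathcal O(\zeta^+)^*.$$
By Lemma 8, the required number is $q^{2n'm''}/|\mathrm{Hom}(K'',F')|$ times the sum, over all these types and over $N',N$, of the product of the following six factors.

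1. The number of choices of $G$, by (10):
$$q^{n(\gamma)+n(\xi)-n(\alpha')+s|\xi|}\frac{v_{\alpha'}}{v_\gamma v_\xi}c^{\alpha'}_{\gamma\xi}.$$

2. The number of choices of $K_0$, by (10) after dualizing:
$$q^{n(\eta)+n(\zeta)-n(\beta'')+s|\zeta|}\frac{v_{\beta''}}{v_\eta v_\zeta}c^{\beta''}_{\eta\zeta}.$$

3. The number of choices of $f$, by Lemma 7(a):
$$q^{\nu(M')-\nu(N')+n(\zeta^+)-n(\zeta)}[R_{\zeta^+}](\mathcal Q_{M'/N'}R_\zeta).$$

4. The number of choices of $\psi$ and then of $\varphi$, by Lemma 7(c):
$$q^{s(|M'|+|N|-|N'|)-\nu(N)+\nu(N')-n(\gamma)-n(\eta)}(q-1)^s\frac{v_\gamma v_\eta}{[s]!}[\![1^s]\!]_y\big(\mathcal P_{N/N'}(y)P_\gamma(\bar y)P_\eta(\bar y)\big).$$

5. The probability that $K^*\cong\mathcal O(\beta)$, by Lemma 6:
$$q^{n(\beta)-n(\zeta^+)-n(\beta')-u|\beta'|}c^\beta_{\zeta^+\beta'}.$$

6. The probability that $F\cong\mathcal O(\alpha)\oplus M$. The distribution of $F$ is $N\circ\mathcal O(\xi)\circ M''\circ\mathcal O(\alpha'')$. Lemma 7(b) rewrites the middle pair as a combination of terms $N''\circ\mathcal O(\xi^+)$. Then (8) and Lemma 6 give
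$$q^{\nu(N)+\nu(M'')-\nu(M)+n(\alpha)-n(\xi)-n(\alpha'')-r(|M''|+|\alpha''|)}\sum_{N'',\xi^+}\varepsilon^M_{NN''}\,c^\alpha_{\xi^+\alpha''}\,[R_{\xi^+}](\mathcal Q_{M''/N''}R_\xi).$$

**The power of $q$.** In the sum of the six exponents, every value of $n(\cdot)$ or $\nu(\cdot)$ at a summation variable cancels. In a nonzero term we have $|N|-|N'|=|\gamma|+|\eta|+s$, $|\gamma|+|\xi|=|\alpha'|$ and $|\eta|+|\zeta|=|\beta''|$. With $w_0=w-\rho^2$, the sum is therefore
$$w_0(A)-w_0(A')-w_0(A'')+s(|\alpha'|+|M'|+|\beta''|+s)-u|\beta'|-r(|M''|+|\alpha''|).$$
For the prefactor, $n'=\rho'+r+s$, $m''=\rho''+u+s$, and
$$\dim\mathrm{Hom}(K'',F')=(s+u)(|\alpha'|+|M'|)+(s+r)|\beta''|+2(s+r)(s+u).$$
So the total exponent is $w(A)-w(A')-w(A'')+u\rho'+r\rho''$ in every nonzero term.

**The remaining sum.** The factors $v_\gamma v_\eta$ cancel. Also $R_\xi/v_\xi=P_\xi/[r]!$ and $R_\zeta/v_\zeta=P_\zeta/[u]!$. By (2), the sums over $\xi^+$ and $\zeta^+$ give the functionals $[\![\alpha/\alpha'']\!]_x$ and $[\![\beta/\beta']\!]_z$.

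By (3), the sum over $(\gamma,\xi)$ gives $P_{\alpha'}(\bar y,x)\Omega(y;x)$, and the sum over $(\eta,\zeta)$ gives $P_{\beta''}(\bar y,z)\Omega(y;z)$. By (5), the sum over $N',N'',N$ gives $\mathcal U$. The functionals bound the degrees in $x$ and $z$, so only finitely many terms contribute. This proves Theorem 2. ∎

## 6. Proofs of the other results

### Adding columns

Let $A''$ be the $0\times b$ pencil, so that $\alpha''=\emptyset$, $M''=0$ and $\beta''=(0^b)$. Then $\mathcal U=\mathcal T_{M,M'}(y;z)$. By (3),
$$[\![\alpha]\!]_x\,P_{\alpha'}(\bar y,x)\Omega(y;x)=\frac{[r]!}{v_\alpha}\sum_\gamma c^{\alpha'}_{\gamma\alpha}P_\gamma(\bar y).$$
Apply (1) and (2) to the variables $y$. With $s=\rho-\rho'$, Theorem 2 becomes
$$\mathrm{Comp}(A';A)=q^{w(A)-w(A')+(b-s)\rho'}(q-1)^s{b\brack s}\frac{v_{\alpha'}}{v_\alpha}\,[\![\alpha'/\alpha]\!]_y[\![\beta/\beta']\!]_z\frac{\Omega(y;z)\mathcal T_{M,M'}(y;z)}{e(y)}.\tag{12}$$

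### Proof of Theorem 3

First add $b$ columns, obtaining a pencil $B$ of class $(\gamma,N,\delta)$ and rank $\rho'+s$. Then add $a$ rows. Summing over the classes of $B$,
$$\mathrm{Comp}(A';A)=\sum_B\mathrm{Comp}(A';B)\,\mathrm{Comp}(B^\top;A^\top).$$
Apply (12) to both factors. The terms $w(B)$ cancel, so $N$ occurs only in $\mathcal T_{N,M'}(y;z)\mathcal T_{M,N}(\tilde y;\tilde z)$. For fixed $s,\gamma,\delta$ we may sum over all $N$, because the functionals in $y$ and $z$ force $|\gamma|+|N|+|\delta|=\rho'+s$.

By (4) at each point and the branching rule,
$$\sum_N\mathcal T_{N,M'}(y;z)\mathcal T_{M,N}(\tilde y;\tilde z)=\mathcal T_{M,M'}(y,\tilde y;z,\tilde z)\prod_{i,j}\prod_p\frac{1-(y_i\tilde z_j/q)^{d_p}}{1-(y_i\tilde z_j)^{d_p}}.$$
Since $\prod_p(1-t^{d_p})=(1-t)(1-qt)$, the product over $p$ equals $(1-q^{-1}y_i\tilde z_j)/(1-qy_i\tilde z_j)$. ∎

### Class sizes

Take $A'$ of size $n\times0$ and $A''$ of size $0\times m$ in Theorem 2. Then $\mathcal F=\Omega(y;x)\Omega(y;z)\mathcal P_{M/0}(y)$.

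For a symmetric function $g$ of degree $\rho$, we have $[\![1^\rho]\!]g=\langle g,Q_{1^\rho}\rangle$ with parameter $q$. Evaluating on products of power sums shows that this equals $(q-1)^\rho[\rho]!\,g(q^{-1},q^{-2},\dots)$. Under this specialization of $y$,
$$\Omega(y;x)\mapsto\prod_j(1-x_j)^{-1}=\sum_{\alpha\ge0} q^{n(\alpha)}P_\alpha(x),\qquad \mathcal P_{M/0}(y)\mapsto q^{-\nu(M)}/\mathsf b_M,$$
by [M, III.4 Ex. 1 and III.2 Ex. 1]. So the class of $A$ contains
$$q^{2w(A)-\rho^2}(q-1)^{2\rho}\frac{[n]![m]!}{v_\alpha v_\beta\mathsf b_M}\tag{13}$$
pencils.

### Proof of Theorem 1

A partial map together with an ordered basis of its domain is the same as a pencil $XA_0-YA_1$ with $A_0$ injective. The columns of $A_0$ are the basis vectors, and those of $A_1$ are their images. Similarity of maps corresponds to equivalence of pencils.

Such a pencil has $\beta=\emptyset$, and its regular part is the operator part. A Kronecker block of row index $j$ is the shift $e_1\mapsto\cdots\mapsto e_{j+1}$, whose defect dimensions are $(1^{j+1})$. Defect dimensions add over direct sums. So $\mathcal C(\lambda,L)$ corresponds to $\alpha_i=\lambda^\top_i-1$, with $\rho=k$ and $w=k^2+\theta(\lambda,L)$.

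Dividing (13) by $|GL_k(\mathbb F_q)|$ gives
$$|\mathcal C(\lambda,L)|=q^{\binom{k+1}2+2\theta(\lambda,L)}(q-1)^k\frac{[n]!}{v_{\lambda^\top}\mathsf b_L}.\tag{14}$$
This is the formula of [AR], with Hall's formula substituted and the $q$-binomials expanded.

Apply (12) with $s=b$. Raising all entries of $\alpha,\alpha'$ by one absorbs the factor $1/e(y)$. So the number of column completions is
$$q^{k^2-k'^2+\theta(\lambda,L)-\theta(\mu,M)}(q-1)^b\frac{v_{\mu^\top}}{v_{\lambda^\top}}[\![\mu^\top/\lambda^\top]\!]_y\mathcal P_{L/M}(y).$$
Each extension of the given map is counted once for each way of extending the given basis to its domain. There are $q^{\binom k2-\binom{k'}2}(q-1)^b[b]!$ such ways, which proves (a).

Counting pairs (map, restriction) in two ways shows that the number in (b) is the number in (a) times $|\mathcal C(\mu,M)|/|\mathcal C(\lambda,L)|$. Now use (14). ∎

*Example.* Take $\lambda=(1^4)$, $\mu=(3,1)$ and $L=M=0$. By (11),
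$$[R_{2,1,1}]R_{0,0,4}=(q^2-1)^2+q^2(q-1)^2(q+1).$$
So (b) gives $q^2+q+1$. This is correct: the map has no eigenvector, so every line in its three-dimensional domain gives a restriction of this class.

### Proof of Corollary 4

The denominator is the number of invertible matrices $A_0$ with $A_0[I,J]=\mathrm{Id}[I,J]$. To see this, first complete the rows $I$ to full rank, and then add the other rows. Every pencil counted by $\mathrm{Comp}$ has such a matrix as its $X$-coefficient. It suffices to show that all these coefficients occur equally often.

Let $A_0,B_0$ be two of them, and let $\pi$ be the projection onto $\mathbb F_q^I$. The surjections $\pi A_0$ and $\pi B_0$ agree on $\mathbb F_q^J$. For each of them, extend the standard basis of $\mathbb F_q^J$ to a basis of $\mathbb F_q^n$, using lifts of a fixed basis of a complement of the image of $\mathbb F_q^J$, followed by kernel vectors. Matching the two bases gives $h\in GL_n$ that fixes $\mathbb F_q^J$ pointwise and satisfies $\pi A_0h=\pi B_0$.

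Then $g=B_0h^{-1}A_0^{-1}$ satisfies $\pi g=\pi$. The bijection $A\mapsto gAh$ preserves the class and the $I\times J$ submatrix, and it sends $A_0$ to $B_0$. This proves the first formula.

If $I=J$, the denominator is $q^{2kb+\binom b2}(q-1)^b[b]!$. In Theorem 3 only $s=0$, $\tilde s=b$ occurs, and
$$\mathrm{Comp}=q^{n^2-k^2+bk+\nu(M)-\nu(L)}(q-1)^b\sum_\delta v_\delta[\![\delta]\!]_z[\![\delta]\!]_{\tilde y}\frac{\mathcal T_{L,M}(\tilde y;z)}{e(\tilde y)}.$$
The sum may be taken over all dominant $\delta\in\mathbb Z^b$, since $\mathcal T_{L,M}$ is a polynomial of degree at most $k$ in $z$. By (1), symmetric $g_1,g_2$ satisfy
$$\sum_\delta v_\delta\,([R_\delta]g_1)([R_\delta]g_2)=[b]!\,\mathrm{CT}\big(g_1(z)g_2(\bar z)\Delta(z)\big).$$
The second formula follows. ∎

### Proof of Corollary 5

Homogenize, and count the injections $\mathcal O(-d)^k\to\mathcal O^n$ whose cokernel has torsion $M$. As $M$ vanishes at infinity, their leading coefficients have rank $k$. By $GL_n$-symmetry, each of the $q^{\binom k2}(q-1)^k[n]!/[n-k]!$ possible leading coefficients occurs equally often.

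Choose the saturation $\mathcal O(\gamma)$ of the image, with quotient $\mathcal O(\xi)$, by (10). Then apply Lemma 7(c) with $\eta=((d-1)^k)$. Since $|\xi|+|M|=kd$, the number of injections is
$$q^{k^2d-(d-1)\binom k2-\nu(M)}(q-1)^k[n]!\sum_{\gamma,\xi}c^{(0^n)}_{\gamma\xi}\frac{q^{n(\xi)}}{v_\xi}\,[\![d^k]\!]_y\big(\mathcal P_{M/0}(y)P_\gamma(\bar y)\big).$$
At $x=(1,q,\dots,q^{n-k-1})$ only the identity permutation contributes to $S$. Hence $q^{n(\xi)}/v_\xi=P_\xi(x)/[n-k]!$. Now apply (3), and note that $\Omega(y;x)=\prod_i(1-y_i)/(1-q^{n-k}y_i)$ at this point. ∎

## 7. A form of Theorem 1 without cancellation

Let $\mathrm{Res}$ be the number in Theorem 1(b). Counting complete flags between the two domains shows that $[b]!\,\mathrm{Res}$ is a sum, over chains of classes, of products of $b$ such numbers for hyperplanes. Each of these is given by the next result.

**Proposition 9.** Let $b=1$, $\gamma=\mu^\top$, $\delta=\lambda^\top$ and $h_j=\sum_{i<j}(m_i(\gamma)-m_i(\delta))$. If some $h_j<0$, then $\mathrm{Res}=0$. Otherwise
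$$\mathrm{Res}=q^{\lambda_1(|L|-|M|)+\nu(L)-\nu(M)}\,\mathcal Q_{L/M}(1)\,\frac{|\mathrm{Hom}(\mathcal O(\gamma),\mathcal O(\delta))|}{\operatorname{aut}\mathcal O(\gamma)}\prod_j\Theta_j,$$
$$\Theta_j=\sum_{c\ge0}\varpi_j(c)\prod_{l=0}^{c-1}(1-q^{l-h_j})(1-q^{l+1-h_j}).$$
Here $\varpi_j(c)$ is the proportion of $m_j(\delta)\times m_j(\gamma)$ matrices over $\mathbb F_q$ that have rank $m_j(\delta)-c$.

Both $\varpi_j(c)$ and $\mathcal Q_{L/M}(1)$ are classical nonnegative products; for the latter see [M, III.5].

*Proof.* Put $d=|L|-|M|$. Then $[\![\gamma/\delta]\!]\mathcal Q_{L/M}=\mathcal Q_{L/M}(1)\,c^\gamma_{(d)\delta}$. Every surjection $\mathcal O(\gamma)\to\mathcal O(\delta)$ has kernel $\mathcal O(d)$. By (10) and (7), the number of surjections is
$$\operatorname{aut}\mathcal O(\gamma)\,q^{n(\gamma)-n(\delta)-\lambda_1(d+1)}c^\gamma_{(d)\delta}/(q-1).$$
Also $n(\gamma)-n(\delta)-\lambda_1=\sum_{j\ge2}\big(\binom{\mu_j}2-\binom{\lambda_j}2\big)$. By Theorem 1(b), it remains to find the probability that a random map $\mathcal O(\gamma)\to\mathcal O(\delta)$ is onto.

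Suppose its components to the summands of degree less than $j$ are jointly onto. Their kernel is the direct sum of the summands of $\mathcal O(\gamma)$ of degree at least $j$ and a bundle $E$ of rank $h_j$. In particular $h_j\ge0$. All summands of $E$ have degree less than $j$.

The component to $\mathcal O(j)^{m_j(\delta)}$ restricts to a uniform map on this kernel, since $\mathrm{Ext}^1(\mathcal O(i),\mathcal O(j))=0$ for $i\le j$. Summands of degree greater than $j$ map to zero. Those of degree $j$ map by a constant matrix, which has cokernel $\mathcal O(j)^c$ with probability $\varpi_j(c)$.

Then $E$ must map onto $\mathcal O(j)^c$. Apply (9) to one summand at a time, passing to the kernel after each step. The rank drops by one and the degrees stay below $j$, so the conditional probability of success is $\Theta_j$. The map is therefore onto with probability $\prod_j\Theta_j$. ∎
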